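# A short proof of semi-snc resolution of pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bierstone and Vera Pacheco proved that a pair $(X,D)$ in characteristic zero can be made semi-simple normal crossings by smooth admissible blow-ups that leave its semi-snc locus untouched. We give a short proof whose only input is Hironaka's resolution theorem.

## 1. Introduction

A *variety* is a reduced scheme of finite type over a field of characteristic zero. It need not be irreducible, equidimensional or quasi-projective. A *Weil $\mathbb Q$-divisor* on a variety $X$ is a finite $\mathbb Q$-combination of irreducible closed subvarieties, each of codimension one in every component of $X$ that contains it. The pair $(X,D)$ is *semi-snc* at a point if a neighbourhood of the point embeds in a smooth variety with local coordinates in which
$$X=(x_1\cdots x_p=0),\qquad D=\sum_j\alpha_j\,(y_j=0)|_X .$$

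**Theorem 1** ([BV1, Theorem 1.2]). *Let $D$ be a Weil $\mathbb Q$-divisor on a variety $X$, and let $U$ be the largest open set on which $(X,D)$ is semi-snc. There is a composite $f:\tilde X\to X$ of blow-ups, whose centres are smooth and have simple normal crossings with the exceptional divisor, such that*

1. *$(\tilde X,\ f_*^{-1}D+\operatorname{Ex}(f))$ is semi-snc;*
2. *$f$ is an isomorphism over $U$.*

### Previous work

For smooth $X$ the result goes back to Szabó [S]. Other proofs and refinements, which also yield the case $D=0$, are in [BM1, §12], [K], [BM3] and [BDMV]. Kollár posed the general problem [K, Problem 19] and proved a weaker statement for quasi-projective $X$.

I know of two proofs of Theorem 1: the original one [BV1], and its extension to stable simple normal crossings [BV2]. Both work with the Bierstone–Milman desingularization invariant. Recent work on preserving the normal crossings locus [AT, BBB, W] concerns a different problem, which smooth blow-ups cannot solve.

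The proof in [BV1] starts from the cases "$X$ smooth" and "$D=0$". It characterizes semi-snc points by the Hilbert–Samuel function of $\operatorname{Supp}D$ and a quotient ideal. It then gives separate arguments for points on two components of $X$, for points on three or more, for components of $D$ in $\operatorname{Sing}X$, and for unequal coefficients.

### What is new

Section 3 reduces the theorem to the case $D=0$ by one elementary argument, which replaces Sections 2 and 4–8 of [BV1].

The idea is to avoid testing individual points for being semi-snc. Take a deepest intersection $T$ of components of $X$ that contains a bad point. The components of $D$ cut out ordinary Cartier divisors on $T$. We make their union snc and blow up the strata that consist entirely of bad points. Every remaining stratum contains a semi-snc point, and the semi-snc property spreads from that point along the stratum.

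The case $D=0$ is known, and a reader who accepts it, as [BV1] does, can stop after Section 3. So that no difficulty is hidden in a citation, Section 4 derives that case from the statement of Hironaka's theorem. No desingularization invariant or Hilbert–Samuel function is computed anywhere.

We also obtain the refinement that each individual blow-up avoids the current semi-snc locus (Theorem 2; compare [BV1, Remark 1.3(4)]). Functoriality, which is discussed in [BV1, Remark 1.3(3)] and is not part of Theorem 1, is not addressed here.

## 2. Setup

Points are closed points, neighbourhoods are Zariski neighbourhoods, components are irreducible components, and intersections of subvarieties are scheme-theoretic. Functions on $Z$ are *independent* at $a$ if $Z$ is smooth at $a$ and they form part of a regular system of parameters there. We usually keep the same name for an object and its transforms.

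### Boundaries

We record exceptional divisors intrinsically, as in [T]. A *boundary* $E$ on a variety $Z$ is a finite list of effective Cartier divisors, called its *members*. A subvariety of $Z$, possibly $Z$ itself, is *transverse to $E$* at $a$ if it is smooth at $a$ and the equations of the members through $a$ are independent on it.

An irreducible, nowhere dense, closed subvariety $C\subset Z$ is *admissible* if it is smooth and transverse to the list of members that do not contain it. Let $\sigma:Z'\to Z$ be its blow-up, with exceptional divisor $F$. The new boundary $E'$ consists of $F$ and, for each member $G$ of $E$, the divisor
$$\sigma^*G-F\quad\text{if }C\subset G,\qquad\qquad \sigma^*G\quad\text{otherwise.}$$
We use two standard facts.

**(2.1)** *If $Z$ is transverse to $E$ and $C$ is admissible, then $Z'$ is transverse to $E'$, and $E'$ consists of $F$ and the strict transforms of the members of $E$.*

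Indeed, at a point of $C$, extend the equations of the members containing $C$ to independent generators of the ideal of $C$. Adjoin the equations of the other members through the point. The resulting functions are independent. So $C$ is a coordinate subspace and the members are coordinate hyperplanes, and the claim follows from the usual charts.

Suppose an admissible sequence starts from the empty boundary on $X$, and embed $X$ locally in a smooth variety. By (2.1) and induction, the boundary is always the restriction of the ambient exceptional divisor, and each centre has simple normal crossings with that divisor. So our centres are admissible in the sense of Theorem 1.

**(2.2)** Let $W\subset Z$ be a closed subvariety such that each member either contains $W$ or contains no component of $W$. The members of the second kind restrict to a boundary $E|_W$. A centre that is nowhere dense in $W$ is admissible in $W$ if and only if it is admissible in $Z$. The strict transform $W'$ is the blow-up of $W$, the members of the first kind still contain it, and $E'|_{W'}=(E|_W)'$. Thus *an admissible sequence for $W$ can be performed on $Z$.*

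### The input

**Theorem H** (Hironaka). *Let $Z$ be a variety with a boundary. There is a finite sequence of admissible blow-ups after which $Z$ is smooth, such that each centre $C$ lies in the singular locus of the current variety and that variety is normally flat along $C$.*

Normal flatness means that every $I_C^n/I_C^{n+1}$ is locally free on $C$. This is the usual strong resolution theorem [H]. For the canonical form, which needs no global embedding, see [BM1, §§11, 13] and [BM2]. That algorithm, with an initial boundary, is recalled in [BV2, §2]. In these references a boundary is locally induced by an snc divisor on a smooth ambient variety. Every boundary has this form, as one sees by embedding $Z$ locally by the graph of the equations of the members.

### Triples and moves

A *triple* $(X,D,E)$ consists of a variety, a Weil $\mathbb Q$-divisor and a boundary. Under an admissible blow-up, the components of $D$ are replaced by their strict transforms. A component equal to the centre disappears.

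A point $a$ is *good* if a neighbourhood of $a$ embeds in a smooth variety $Y$ carrying functions $x_1,\dots,x_p,y_1,\dots,y_q,u_1,\dots,u_r$, independent at $a$, such that
$$X=(x_1\cdots x_p=0),\qquad D=\sum_{i,j}\alpha_j\,(x_i=y_j=0)\quad(\alpha_j\neq0),$$
and the list of members through $a$ is $(u_1=0)|_X,\dots,(u_r=0)|_X$. The triple is *good* if all its points are.

The remaining points form the *bad locus* $B$, which is closed and nowhere dense. A *move* is an admissible blow-up with centre in the current bad locus. Good points stay good under moves, so $B'\subset\sigma^{-1}(B)$.

**Theorem 2.** *Every triple can be made good by finitely many moves.*

*Proof that Theorem 2 implies Theorem 1.* Apply Theorem 2 to $(X,D,\emptyset)$, whose good locus is $U$. We obtain $f:\tilde X\to X$, an isomorphism over $U$, and a good triple $(\tilde X,D',\tilde E)$. Here $D'=f_*^{-1}D$. (As in [BV1], components of $D$ in $\operatorname{Sing}X$ are blown up and have no birational transform.) It remains to check that $\operatorname{Ex}(f)=\operatorname{Supp}\tilde E$. The inclusion $\subset$ is clear.

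Suppose $f$ is a local isomorphism at $\tilde a$. Being proper and birational, it is an isomorphism over a neighbourhood $V$ of $f(\tilde a)$. Suppose some centre meets the preimage of $V$, and let $C$ be the first. Its ideal becomes invertible on $\tilde X$, so it is already invertible on $V$. Thus $C\cap V$ is a smooth Cartier divisor, $X$ is smooth along it, and its general point is good. This contradicts the definition of a move. Hence $\tilde a\notin\operatorname{Supp}\tilde E$. ∎

## 3. Reduction to the case $D=0$

In this section we assume Theorem 2 for triples with $D=0$ and prove it in general.

The bad locus of $(X,0,E)$ is always contained in that of $(X,D,E)$. So after some moves we may assume that
$$(X,0,E)\text{ is good.}\tag{$*$}$$
Let $X_1,\dots,X_m$ be the components of $X$. For $\emptyset\ne I\subset\{1,\dots,m\}$, the intersection $X_I=\bigcap_{i\in I}X_i$ is smooth and transverse to $E$.

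We go through the sets $I$ in order of decreasing size and arrange that $X_I\cap B=\emptyset$, while keeping $(*)$. Later moves preserve each such equality, so at the end $B=\emptyset$.

Let the current set be $I=\{1,\dots,p\}$, after renumbering, and put $T=X_I$. Since the larger sets have been treated, $T\cap B$ meets no $X_l$ with $l>p$.

All centres below lie in $T\cap B$, so each component of $X$ either contains the centre or misses it. Applying (2.1) in $Y$ to the divisors $(x_i=0)$ and $(u_k=0)$ shows that $(*)$ is preserved. In particular the new $X_I$ has no component in the boundary, so it is the strict transform of $T$.

### Step 1. Remove the bad components of $T$

Blow up each component of $T$ that is contained in $B$. These components disappear, so every component of $T$ now contains a good point.

Let $M$ be a component of $D$ lying in some $X_i$ with $i\le p$. It is a Cartier divisor on the smooth variety $X_i$. It contains no component of $T$, as one sees at a good point of that component. Hence $M\cap T$ is an effective Cartier divisor on $T$. Call these divisors the *traces*.

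Let $W$ be the reduced union of those components of traces that are not contained in $\operatorname{Supp}E$. Under a move, $W$ is replaced by its strict transform. At a good point of $T$, the traces are the divisors $(y_j=0)|_T$, and $W=(y_1\cdots y_q=0)|_T$.

### Step 2. Make $W$ snc

By the last sentence, the bad locus of the triple $(W,0,E|_W)$ is contained in $B$ at every stage. By (2.2) and the case $D=0$, we can make this triple good by moves of $(X,D,E)$.

Then, wherever $q$ components of $W$ meet, their intersection is smooth of codimension $q$ in $T$ and transverse to $E$. In other words,
$$T\text{ is transverse to the boundary formed by }E|_T\text{ and the components of }W.\tag{$**$}$$

### Step 3. Remove the bad strata of $W$

A *stratum* is a component of an intersection of one or more components of $W$. By $(**)$, strata are admissible. If a stratum is contained in $B$, blow it up.

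By (2.1), this preserves $(**)$. So no new stratum lies in the boundary, and each is the strict transform of an old stratum other than the centre. The number of strata therefore drops. After finitely many such moves, every stratum contains a good point.

### Step 4. Remove boundary components from the traces

This is the "cleaning" blow-up of [BM3] and [BV1, §7]. Suppose a component $C$ of a trace $M\cap T$ lies in $\operatorname{Supp}E$. Then $C\subset B$, by the description of the traces at good points. Also $C$ is a component of the snc divisor $E|_T$, so it is admissible. Blow it up.

Since $C$ is a Cartier divisor on $T$, neither $T$ nor $W$ changes, and $(**)$ still holds. If $M\subset X_i$, then $M'\le\sigma^*M-F$ on $X_i'$, so the trace of $M$ drops by at least $C$. No trace increases. After finitely many such moves, every trace is supported on $W$. Every stratum still contains a good point.

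### Step 5. Now $T\cap B=\emptyset$

Suppose $a\in T\cap B$. The components of $X$ through $a$ are exactly $X_1,\dots,X_p$. Let $S$ be the smallest stratum through $a$, or the component of $T$ through $a$ if $a\notin W$.

Every component of $X$, $W$ or $D$ through $a$ contains $S$. For a component of $D$, this holds because its trace is supported on $W$. Let $b$ be a general point of $S$. Then $b$ is good, and *the same components of $X$, $W$ and $D$ pass through $a$ and through $b$.*

Using the coordinates at $b$, label these components of $W$ as $W_1,\dots,W_q$, and those of $D$ as $D_{ij}\subset X_i$, for $i\le p$ and $j\le q$. The coefficient $\alpha_j$ of $D_{ij}$ does not depend on $i$. Near $b$ we have
$$\text{(i)}\quad D_{ij}\cap T=W_j,\qquad\qquad\text{(ii)}\quad D_{ij}\cap X_l\subset D_{lj}\quad(l\le p).$$

*Both relations also hold near $a$.* For (i), the trace $D_{ij}\cap T$ is, near $a$, a combination of $W_1,\dots,W_q$, and its coefficients can be read off at $b$.

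For (ii), take $Y$, $x_i$, $u_k$ at $a$ as provided by $(*)$. Write $D_{ij}=(x_i=g_{ij}=0)$ with $g_{ij}\in\mathcal O_{Y,a}$. By (i) and $(**)$, for each $i$,
$$x_1,\dots,x_p,\ g_{i1},\dots,g_{iq},\ u_1,\dots,u_r\quad\text{are independent at }a.\tag{3.1}$$
So $D_{ij}\cap X_l$ is smooth at $a$ and has a single component through $a$. This component contains $S$, hence $b$. It lies in $D_{lj}$ near $b$, and therefore everywhere. This proves (ii) near $a$.

*We now glue the equations.* Fix $j$ and start with $y=g_{1j}$. Suppose $y$ vanishes on $D_{1j},\dots,D_{i-1,j}$, where $2\le i\le p$. By (ii), the restriction of $y$ to $D_{ij}$ vanishes on $(x_l=0)$ for every $l<i$. By (3.1), these $x_l$ are independent on $D_{ij}$. Hence
$$y=x_1\cdots x_{i-1}\,h\quad\text{on }D_{ij}$$
for some $h\in\mathcal O_{Y,a}$. Replace $y$ by $y-x_1\cdots x_{i-1}h$, which vanishes on $D_{1j},\dots,D_{ij}$.

In the end we obtain a function $y_j\equiv g_{1j}\pmod{x_1}$ that vanishes on every $D_{ij}$. By (3.1), the functions $x_i,y_j,u_k$ are independent at $a$. So $(x_i=y_j=0)$ is smooth at $a$, contains $D_{ij}$ and has the same dimension, and the two coincide near $a$. Thus $a$ is good, a contradiction. ∎

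**Example.** In [BV1, §4], the pair
$$X=(x_1x_2=0)\subset\mathbb A^4,\qquad D=(x_1=y=0)+(x_2=x_1+yz=0)$$
shows that the Hilbert–Samuel function does not detect semi-snc points. Here $T$ is the $(y,z)$-plane and $W=(yz=0)$. The stratum $(z=0)$ is bad. Blowing it up gives $D=(x_1+y=0)|_X$ in the $z$-chart.

## 4. The case $D=0$

We now derive this case from Theorem H. The statements in this section are known; see [H], [BM1, §12] and [BDMV]. Treating divisors one at a time, by induction on dimension, follows [S] and [K].

**Lemma 3.** *Let $Z$ be a smooth variety with a boundary, and let $K$ be an effective Cartier divisor on $Z$. Transform $K$ by the rule $K'=\sigma^*K-F$. Then finitely many admissible blow-ups, each with centre in the current $K$, make $K$ empty.*

*Proof.* In the total space of $\mathcal O(K)$, let $Z_0\cong Z$ be the zero section and $Z_1$ the graph of the canonical section. These are smooth hypersurfaces with $Z_0\cap Z_1=K$. The singular locus of $Z_0\cup Z_1$ is the support of this intersection. After blowing up a smooth centre in it, both are still smooth hypersurfaces, and $Z_1'$ cuts out $\sigma^*K-F$ on $Z_0'$.

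Apply Theorem H to $Z_0\cup Z_1$, with the boundary pulled back from $Z$. This separates $Z_0$ from $Z_1$. By (2.2), the induced sequence on $Z_0$ is the one required. ∎

**Proposition 4.** *Let $Z$ be a variety with boundary $E$. Let $\Sigma$ be the closed set where $Z$ is singular or not transverse to $E$. Then finitely many admissible blow-ups, each with centre in the current $\Sigma$, make $\Sigma$ empty.*

*Proof.* We use induction on $\dim Z$, the case of dimension $0$ being trivial. By Theorem H we may assume that $Z$ is smooth, and it then stays smooth.

Call the members present at this moment *old*. By (2.1), $Z$ will always be transverse to the list of members created later. So it suffices to make each old member $G$ in turn disjoint from $\Sigma$, since later centres then miss it. Write $E^-$ for the current list of all members other than $G$.

**(a)** Let $W$ be the reduced union of the components of $G$ that lie in no member of $E^-$. At a point of $W\setminus\Sigma$, the variety $W$ coincides with $G$ and is transverse to $E^-$. So the induction hypothesis, applied to $W$ with boundary $E^-|_W$, uses only centres in $\Sigma$. Afterwards $W$ is smooth and transverse to $E^-$, and every other component of $G$ lies in a member of $E^-$.

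Let $V$ be the union of the components of $W$ that have multiplicity one in $G$, and write $G=V+K$. Then:

- near $V$, the variety $Z$ is transverse to the boundary $(V,E^-)$;
- each component of $K$ is multiple in $G$ or lies in a member of $E^-$.

The second property implies $\operatorname{Supp}K\subset\Sigma$. It persists under the blow-ups below, because any new component of $K$ lies in the new member $F$.

**(b)** Suppose a component $C$ of $K$ meets $V$. Since $W$ is smooth, $C$ is not a component of $W$, so it is a component of a member of $E^-$. By the first property, near $V$ it is smooth and transverse to the members that do not contain it.

The induction hypothesis, applied to $C$, therefore makes $C$ admissible by blow-ups with centres in $C\setminus V$. Now blow up $C$. Near $V$, this leaves $Z$ and $V$ unchanged, transfers $C$ from one member of $E^-$ to a new one, and replaces $K$ by $K-C$. After finitely many repetitions, $K\cap V=\emptyset$.

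**(c)** Apply Lemma 3 to $K$. The centres lie in $\Sigma$ and miss $V$, and the relation $G=V+K$ is preserved. At the end $G=V$, which is disjoint from $\Sigma$ by the first property. ∎

**Lemma 5.** *After finitely many moves of $(X,0,E)$, the variety $X$ is locally a hypersurface in a smooth variety. Further moves preserve this property.*

*Proof.* Let $e(a)=\dim\Omega_X\otimes\kappa(a)$ be the embedding dimension at $a$. Consider the closed set
$$N=\bigcup_i\{a\in X_i:\ e(a)>\dim X_i+1\}\subset B,$$
where the $X_i$ are the components of $X$. Near $a$, the variety $X$ embeds in a smooth variety of dimension $e(a)$. So $N$ is exactly the set of points where $X$ is not a hypersurface. Blowing up a smooth centre in such an embedding shows that $N'\subset\sigma^{-1}(N)$.

Suppose $X$ is normally flat along a smooth irreducible $C$. We claim that $C\subset N$ or $C\cap N=\emptyset$. The exact sequence
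$$0\to I_C/I_C^2\to\Omega_X|_C\to\Omega_C\to0$$
shows that $e$ is constant on $C$. So it suffices to show that a component $X_i$ through a point $a\in C$ contains $C$. If it does not, choose $g\in I_{X_i}\setminus I_C$ in $\mathcal O_{X,a}$, and choose $h\ne0$ vanishing on the other components. Then $gh=0$. By Krull's intersection theorem, $h$ has a nonzero class in some $I_C^n/I_C^{n+1}$. This class is killed by $g$, contradicting freeness over the domain $\mathcal O_{C,a}$. The claim follows.

Take the sequence given by Theorem H, at the end of which $N=\emptyset$. Omit each blow-up whose centre misses the current $N$. Such a blow-up changes nothing near $N$. So, inductively, the original and the shortened sequences agree, with their boundaries, on neighbourhoods of their sets $N$. The remaining centres lie in $N$. They are therefore moves, and they make $N$ empty. ∎

*Proof of Theorem 2 for $D=0$.* By Lemma 5, we may assume that locally $X$ lies in a smooth $Y$ and its components are hypersurfaces $X_i=(x_i=0)$, $1\le i\le m$. Lift the equations of the members of $E$ to functions $u_k$ on $Y$. Consider the condition

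> $(P_i)$ At each point of $X_1\cup\dots\cup X_i$, those of the functions $x_1,\dots,x_i,u_1,u_2,\dots$ that vanish there are independent on $Y$.

It can be tested on $X_1,\dots,X_i$, so it does not depend on the choices made. The condition $(P_0)$ is vacuous, and $(P_m)$ says that $(X,0,E)$ is good.

Assume $(P_{i-1})$. Apply Proposition 4 to $X_i$, with the boundary formed by $E|_{X_i}$ and the Cartier divisors $X_l\cap X_i$ for $l<i$. Perform the same blow-ups on $X$.

By (2.1), applied in $Y$ near $X_1\cup\dots\cup X_{i-1}$, each blow-up preserves $(P_{i-1})$ and transforms the member $X_l\cap X_i$ into $X_l'\cap X_i'$. Each is a move, because at a good point $X_i$ is transverse to this boundary. At the end $X_i$ is transverse to it everywhere, which gives $(P_i)$. ∎

Together with Section 3, this proves Theorem 2, and hence Theorem 1.
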